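\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\frS}{\mathfrak{S}}
\newcommand{\Id}{\mathrm{Id}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
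\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\sprod}[2]{\langle #1,#2\rangle}

\title[Absolutely continuous spectrum of block Jacobi matrices]
{Absolutely continuous spectrum of block Jacobi matrices under sharp variation conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider bounded and unbounded Jacobi matrices with operator entries and asymptotically periodic
transfer matrices. For entries of bounded variation we prove, on an arbitrary Hilbert space,
\'Swiderski's conjecture on purely absolutely continuous spectrum of maximal multiplicity, and we
extend it to energies at which some channels are closed. We then measure the variation in $\ell^p$
with values in the Schatten class $\frS_q$. We show that such a condition preserves the absolutely
continuous spectrum and its multiplicity if and only if $p\le2$ and $1/p+1/q\ge1$.
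\end{abstract}

\maketitle

\section{Introduction}

Throughout the article $\calH\ne\{0\}$ is a complex Hilbert space, and $(a_n:n\ge0)$, $(b_n:n\ge0)$
are bounded operators on $\calH$, with $a_n$ boundedly invertible and $b_n=b_n^*$. The \emph{block
Jacobi matrix} $A$ is the closure in $\ell^2(\NN;\calH)$ of the operator given on finitely supported
sequences by
\[
  (Au)_0=b_0u_0+a_0u_1,\qquad (Au)_n=a_{n-1}^*u_{n-1}+b_nu_n+a_nu_{n+1}\quad(n\ge1).
\]
The Carleman condition
\begin{equation}\label{eq:carl}
  \sum_{n=0}^\infty\frac1{\norm{a_n}}=\infty
\end{equation}
makes $A$ self-adjoint (see \cite[Theorem VII-2.9]{Ber}). In that case we put
$\mu(\Delta)=\delta_0^*\mathbf 1_\Delta(A)\delta_0$, where $\delta_0v=(v,0,0,\dots)$.

We work in the setting of \cite{Sw}. Thus we fix $N\ge1$ and always assume that, in the operator norm,
\begin{equation}\label{eq:lim}
  a_n^{-1}-T_n\to0,\quad a_n^{-1}b_n-Q_n\to0,\quad a_n^{-1}a_{n-1}^*-R_n\to0,\quad
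  \frac{a_n}{\norm{a_n}}-C_n\to0
\end{equation}
for $N$-periodic sequences $T,Q,R,C$ with $R_n$ and $C_n$ invertible\footnote{The invertibility of
$R_n$ is not assumed in \cite[Theorem 2]{Sw}, but that theorem is void without it. See
Section~\ref{sec:gen}.}. Let
\[
  \calX(z)=\prod_{i=0}^{N-1}\begin{pmatrix}0&\Id\\-R_i&zT_i-Q_i\end{pmatrix},\qquad
  G=\frac1{2i}\begin{pmatrix}0&C_{N-1}\\-C_{N-1}^*&0\end{pmatrix},
\]
and let $\Lambda$ consist of those $\lambda\in\RR$ for which $\Im[G\calX(\lambda)]$ is strictly
positive or strictly negative. For $1\le q\le\infty$ we denote by $\norm\cdot_q$ the Schatten norm
(the operator norm if $q=\infty$), and we put
\[
  \varepsilon_n^{(q)}=\norm{a_{n+N}^{-1}-a_n^{-1}}_q+\norm{a_{n+N}^{-1}b_{n+N}-a_n^{-1}b_n}_q
  +\norm{a_{n+N}^{-1}a_{n+N-1}^*-a_n^{-1}a_{n-1}^*}_q .
\]
\'Swiderski \cite[Theorem 2]{Sw} proved that if $\sum_{n\ge1}\varepsilon_n^{(\infty)}<\infty$, then all
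generalised eigenvectors associated with $\lambda\in\Lambda$ satisfy
\begin{equation}\label{eq:asym}
  \norm{a_n}\big(\norm{u_{n-1}}^2+\norm{u_n}^2\big)\asymp\norm{u_0}^2+\norm{u_1}^2\qquad(n\ge1),
\end{equation}
locally uniformly in $\lambda$. He conjectured that, under \eqref{eq:carl}, the spectrum in $\Lambda$
is purely absolutely continuous of maximal multiplicity. For $\dim\calH<\infty$ this was confirmed by
Moszy\'nski and \'Swiderski \cite{MS}. Both results concern only energies at which all generalised
eigenvectors have the same size, and both use summability of the variation. The aim of this article
is to settle the conjecture for every $\calH$, to enlarge $\Lambda$, and to find exactly how far
summability can be relaxed.

We need a definition. The limit $\rho=\lim_n(\norm{a_{n+N}}/\norm{a_n})^{1/2}$ exists, and for real
$\lambda$ the operator $Y(\lambda)=\rho\calX(\lambda)$ preserves the form $G$ (see
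Section~\ref{sec:gen}). We call $\lambda\in\RR$ \emph{regular} if the spectrum of $Y(\lambda)$ is the
union of four disjoint, possibly empty, compact sets
\[
  \sigma_s\subset\{|w|<1\},\qquad \sigma_u\subset\{|w|>1\},\qquad \sigma_+,\sigma_-\subset\{|w|=1\},
\]
whose Riesz subspaces $E^s,E^u,E^+,E^-$ have the following properties: $\dim E^s<\infty$, and $G$ is
strictly positive on $E^+$ and strictly negative on $E^-$. This is Krein's sign condition from
stability theory (see \cite{DK}). Let $\Omega$ be the set of regular points, and let
$m(\lambda)=\dim E^-$ be the number of \emph{open channels}. For $\dim\calH<\infty$ it is half the
number of unimodular eigenvalues of $Y(\lambda)$. The set $\Omega$ is open, $m$ is locally constant,
and $\Lambda\subset\Omega$ with $E^s=E^u=\{0\}$ on $\Lambda$. We say that \emph{$A_{\rm ac}$ has
multiplicity $m$ on $\Omega$} if on each component $\mathcal O$ of $\Omega$ the absolutely continuous
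part of $A$ is unitarily equivalent to multiplication by $\lambda$ in $L^2(\mathcal O;\calK)$, where
$\dim\calK=m|_{\mathcal O}$.

\begin{theorem}\label{thm:A}
Assume $\sum_{n\ge1}\varepsilon_n^{(\infty)}<\infty$.
\begin{enumerate}[(a)]
\item For $\lambda\in\Omega$ the generalised eigenvectors form a direct sum of three subspaces,
isomorphic to $E^s$, $E^+\oplus E^-$ and $E^u$. On the second one \eqref{eq:asym} holds, locally
uniformly in $\lambda$. The left-hand side of \eqref{eq:asym} decays exponentially on the first one
and grows exponentially on the non-zero elements of the third one.
\end{enumerate}
If also \eqref{eq:carl} holds, then the following is true.
\begin{enumerate}[(a)]\setcounter{enumi}{1}
\item The eigenvalues of $A$ do not accumulate in $\Omega$, and each eigenvalue in $\Omega$ has
multiplicity at most $\dim E^s$. On the rest of $\Omega$ the measure $\mu$ is absolutely continuous
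with a norm continuous density. Hence there is no singular continuous spectrum in $\Omega$.
\item $A_{\rm ac}$ has multiplicity $m$ on $\Omega$.
\item On $\{\lambda\in\Omega:E^s=\{0\}\}\supset\Lambda$ the spectrum is purely absolutely continuous of
multiplicity $\dim\calH$, and the density of $\mu$ is boundedly invertible.
\end{enumerate}
\end{theorem}

Part (a) contains \cite[Theorem 2]{Sw}, and part (d) proves the conjecture. For perturbations of
constant matrix entries, conclusions like (b) were obtained by Sahbani \cite{Sah} under the
regularity hypotheses of Mourre's method. For differential operators see \cite{BHR}.

To go beyond summability we group the indices according to the partial sums of \eqref{eq:carl}. Let
\[
  \tau_n=\sum_{j<n}\frac1{\norm{a_j}},\qquad
  \calV_N^{p,q}=\sum_{l=0}^\infty\Big(\sum_{n\ge1:\ l\le\tau_n<l+1}\varepsilon_n^{(q)}\Big)^p
  \qquad(1\le p<\infty).
\]
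Then $\calV_N^{1,\infty}<\infty$ is the hypothesis of Theorem~\ref{thm:A}. For bounded $(a_n)$ the
condition $\calV_N^{p,q}<\infty$ means simply $\varepsilon^{(q)}\in\ell^p$. For unbounded $(a_n)$ the
grouping cannot be omitted (Example~\ref{ex:blocks}).

\begin{theorem}\label{thm:B}
Assume \eqref{eq:carl}. If $\calV_N^{p,q}<\infty$ for some $1\le p\le2$ and $1/p+1/q\ge1$, then
$A_{\rm ac}$ has multiplicity $m$ on $\Omega$.
\end{theorem}

For bounded matrix entries this describes the whole real line.

\begin{corollary}\label{cor:matrix}
Let $\dim\calH<\infty$, and let $A^\circ$ be a block Jacobi matrix with $N$-periodic entries such that
$a_n-a_n^\circ\to0$ and $b_n-b_n^\circ\to0$. Then $\RR\setminus\Omega$ is finite. If
\[
  \sum_{n=0}^\infty\big(\norm{a_{n+N}-a_n}+\norm{b_{n+N}-b_n}\big)^p<\infty
\]
for $p=2$, then the absolutely continuous parts of $A$ and $A^\circ$ are unitarily equivalent. If it
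holds for $p=1$, then moreover $A$ has no singular continuous spectrum, and its eigenvalues can
accumulate only in $\RR\setminus\Omega$.
\end{corollary}

For bounded scalar entries the case $p=2$ is due to Denisov \cite{Den} and to Kaluzhny and Shamis
\cite{KSh}, following Deift and Killip \cite{DeK}; see also \cite{LL}. For block entries,
Hilbert--Schmidt perturbations of the free matrix are covered by the sum rules of \cite{DKS}
($\dim\calH<\infty$) and \cite{Mis} ($\dim\calH=\infty$). Random square-summable potentials are treated
in \cite{GS,BST}. We know of no earlier result on square-summable variation for block entries or for
unbounded ones.

Theorem~\ref{thm:B} fails for $p>2$, already for $\calH=\CC$. Indeed, by \cite{KLS}, if $a_n\equiv1$ and
$b\notin\ell^2$ tends to zero and has sufficiently sparse support, then the spectrum in $(-2,2)$ is
purely singular continuous. Our last theorem shows that the other restriction is necessary as well.

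\begin{theorem}\label{thm:C}
Let $\calH$ be separable and infinite dimensional, and let $a_n\equiv\Id$. There are self-adjoint
operators $b_n$ of finite rank such that
\[
  \sum_{n=0}^\infty\norm{b_n}_q^p<\infty\qquad\text{whenever}\qquad\frac1p+\frac1q<1,
\]
and $A$ has no absolutely continuous spectrum, although $\Lambda=(-2,2)$.
\end{theorem}

So \emph{the range of exponents in Theorem~\ref{thm:B} is exact}. In particular, for the operator norm
the best exponent is $p=2$ if $\dim\calH<\infty$ and $p=1$ otherwise. Becker and Yang \cite{BY} have
recently disproved Simon's multidimensional $L^2$ conjecture, so it is not new that a square-summability
condition can fail when there are infinitely many channels. What Theorem~\ref{thm:C} adds is the
exact range of exponents. Its proof does not use \cite{BY}.

We prove nothing about energies outside $\Omega$. There the limits \eqref{eq:lim} need not determine
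the spectrum, even for bounded variation (Example~\ref{ex:reg}).

Let us describe the method. The spectrum of $Y(\lambda)$ may contain multiple eigenvalues or whole
arcs, so we do not diagonalise the transfer matrices. We split off the closed channels by means of
the evolution operator (see \cite{CL}). Inside the open ones we follow a single spectral subspace and
its orthogonal complement with respect to the Wronskian. The square-summable solutions are then
described by an operator function $f(z)$ obtained from a Riccati equation, and the main task is to
prove $\norm{f(\lambda+i0)}<1$. For $p=2$ we use a local sum rule, in the spirit of Killip \cite{Kil}
and Denisov \cite{Den}. For $1<p<2$ we combine a Hausdorff--Young inequality in Schatten classes with
the method of Christ and Kiselev \cite{CK}, who also used amalgamated $\ell^p(L^1)$ norms.

Section~\ref{sec:prelim} collects auxiliary facts and Section~\ref{sec:gen} introduces the transfer
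matrices. The reduction to the open channels is carried out in Section~\ref{sec:red}, and the Riccati
equation is studied in Section~\ref{sec:ric}. Theorems~\ref{thm:A} and~\ref{thm:B} and
Corollary~\ref{cor:matrix} are proved in Section~\ref{sec:weyl}, and Theorem~\ref{thm:C} in
Section~\ref{sec:sharp}. We finish with examples in Section~\ref{sec:ex}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Operators}
Inner products are linear in the first variable. We write $\Re X=(X+X^*)/2$,
$\Im X=(X-X^*)/2i$ and $\prod_{k=i}^jX_k=X_j\cdots X_i$. For a holomorphic operator function we put
$X^\sharp(z)=X(\bar z)^*$. If $P,P'$ are idempotents with $\norm{P-P'}<1$, then $P'$ maps $\Ran P$
isomorphically onto $\Ran P'$. For Schatten classes and Fredholm determinants we refer to \cite{Sim}.
We shall use that complex interpolation between the compact operators and $\frS_2$ gives $\frS_q$,
and that it commutes with forming vector-valued $\ell^p$ and $L^p$ spaces (see \cite{Sim} and
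\cite[Section 5.1]{BL}).

\subsection{Total variation}\label{sec:var}
Suppose that $\calV_N^{p,q}<\infty$ with $p\le2$. For $k\ge1$ and $l\ge0$ let
\[
  \epsilon_k=\sum_{n=kN}^{kN+N-1}\varepsilon_n^{(q)},\qquad s_k=\tau_{kN},\qquad
  J_l=\{k\ge1:l\le s_k<l+1\},\qquad e_l=\sum_{k\in J_l}\epsilon_k .
\]
By \eqref{eq:lim} the numbers $1/\norm{a_n}\le\norm{a_n^{-1}}$ are bounded. Hence
$(e_l)\in\ell^p\subset\ell^2$, and so $(\epsilon_k)\in\ell^2$. Young's convolution inequality, applied
in the index $l$, gives for $y_k\ge0$, fixed $c>0$ and $0<\eta\le1$
\begin{equation}\label{eq:double}
  \sum_{k\le j}y_ky_je^{-c\eta(s_j-s_k)}\lesssim\frac1\eta\sum_l\Big(\sum_{k\in J_l}y_k\Big)^2 .
\end{equation}

\subsection{Functions on a half-disc}\label{sec:half}
For $\lambda_0\in\RR$ and $0<r\le1$ let
\[
  D=\{z:|z-\lambda_0|\le r,\ \Im z\ge0\},\qquad I=D\cap\RR,\qquad h(z)=r^2-(z-\lambda_0)^2 .
\]
We denote by $\mathcal A(D)$ the continuous functions on $D$ which are holomorphic in its interior.
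On the semicircle $|h(z)|=2r\Im z$. So by Cauchy's theorem, for scalar $g\in\mathcal A(D)$,
\begin{equation}\label{eq:contour}
  \Big|\int_Ig(\lambda)h(\lambda)\,d\lambda\Big|\le2\pi r^2\sup_{z\in D}|g(z)|\Im z .
\end{equation}

\begin{lemma}\label{lem:bv}
Let $g_j\in\mathcal A(D)$ be uniformly bounded and operator valued. Suppose that $g_j\to f$ pointwise
on $D\setminus I$ and $g_j\to F$ almost everywhere on $I$, both in norm. Then
$f(\lambda+i\eta)\to F(\lambda)$ in norm as $\eta\downarrow0$, for almost every $\lambda\in I$.
\end{lemma}
\begin{proof}
For $z$ in the interior of $D$,
\[
  g_j(z)=\frac1{2\pi i}\int_{\partial D}\Big(\frac1{\xi-z}-\frac1{\xi-\bar z}\Big)g_j(\xi)\,d\xi ,
\]
and we can pass to the limit in $j$. The integral over $I$ becomes the Poisson integral of the Bochner
integrable function $F\mathbf 1_I$. The integral over the semicircle is $O(\Im z)$ near interior points
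of $I$. So the assertion holds at every interior Lebesgue point of $F$.
\end{proof}

\subsection{Products}
The next lemma is a version of the Christ--Kiselev argument \cite{CK}.

\begin{lemma}\label{lem:CK}
Let $\nu$ be a finite measure, let $\omega$ be a finite measure on $\NN$, and let $1\le p<2$. Suppose
that $h_l$ are strongly measurable functions with values in a unital Banach algebra such that
$h_\Delta=\sum_{l\in\Delta}h_l$ satisfies
\[
  \int\norm{h_\Delta}^2\,d\nu\le\omega(\Delta)^{2/p}
\]
for every finite interval $\Delta\subset\NN$. Then there is a sequence $n_j\to\infty$ such that
$\prod_{l<n_j}(\Id+h_l)$ converges in norm $\nu$-almost everywhere.
\end{lemma}
\begin{proof}
Fix $1<\vartheta<2^{2/p-1}$. Write each non-empty $\Delta$ as a union of consecutive pieces
$\Delta',\{l\},\Delta''$ with $\omega(\Delta'),\omega(\Delta'')\le\omega(\Delta)/2$. Define recursively
$S_\emptyset=0$ and
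\[
  S_\Delta=\norm{h_\Delta}^2+\vartheta S,\qquad\text{where}\quad S=S_{\Delta'}+S_{\Delta''}+\norm{h_l}^2 .
\]
By induction $\int S_\Delta\,d\nu\le c\,\omega(\Delta)^{2/p}$ with
$c=(1+\vartheta)/(1-\vartheta2^{1-2/p})$.

Let $\Pi_\Delta=\prod_{l\in\Delta}(\Id+h_l)$ and $c_0=12/(\vartheta-1)$. We claim that at every point
where $S_\Delta\le c_0^{-2}$,
\[
  \norm{\Pi_\Delta-\Id-h_\Delta}\le c_0S_\Delta,\qquad\text{and hence}\qquad
  \norm{\Pi_\Delta-\Id}\le2S_\Delta^{1/2}.
\]
Indeed, by induction we may use the claim for $\Delta'$ and $\Delta''$. Expanding
$\Pi_\Delta=\Pi_{\Delta''}(\Id+h_l)\Pi_{\Delta'}$ we get
\[
  \norm{\Pi_\Delta-\Id-h_\Delta}\le c_0(S_{\Delta'}+S_{\Delta''})+12S\le c_0\vartheta S\le c_0S_\Delta .
\]
Now choose $n_j$ so that $\Delta_j=[n_j,n_{j+1})$ satisfy $\sum_j\omega(\Delta_j)^{1/p}<\infty$. Then
$\sum_jS_{\Delta_j}^{1/2}<\infty$ almost everywhere, and so $\sum_j\norm{\Pi_{\Delta_j}-\Id}<\infty$
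almost everywhere.
\end{proof}

\section{Generalised eigenvectors and the transfer matrix}\label{sec:gen}

We put $a_{-1}=\Id$. By a \emph{generalised eigenvector} associated with $z\in\CC$, or briefly a
\emph{solution}, we mean a sequence $(u_n:n\ge-1)$, possibly zero, such that
\[
  a_{n-1}^*u_{n-1}+b_nu_n+a_nu_{n+1}=zu_n\qquad(n\ge0).
\]
Equivalently, $(u_n,u_{n+1})^t=B_n(z)(u_{n-1},u_n)^t$, where
\[
  B_n(z)=\begin{pmatrix}0&\Id\\-a_n^{-1}a_{n-1}^*&a_n^{-1}(z\Id-b_n)\end{pmatrix}.
\]
By \eqref{eq:lim} the ratios $\norm{a_{n-1}}/\norm{a_n}$ approach an $N$-periodic sequence
$\gamma_n\ge0$ such that $R_n=\gamma_nC_n^{-1}C_{n-1}^*$. If some $\gamma_n$ vanished, $\calX(\lambda)$
would have a kernel and $\Lambda$ would be empty. Our assumption on $R_n$ says that $\gamma_n>0$. Thus
$\rho=(\gamma_0\cdots\gamma_{N-1})^{-1/2}$, and the operators $B_n(z)^{\pm1}$ are bounded uniformly in
$n$ and locally uniformly in $z$. For $k\ge0$ let
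\begin{gather*}
  t_k=\frac1{\norm{a_{kN-1}}},\qquad x_k=t_k^{-1/2}\begin{pmatrix}u_{kN-1}\\u_{kN}\end{pmatrix},\qquad
  G_k=\frac{t_k}{2i}\begin{pmatrix}0&a_{kN-1}\\-a_{kN-1}^*&0\end{pmatrix},\\
  X_k(z)=\prod_{n=kN}^{kN+N-1}B_n(z),\qquad Y_k(z)=(t_k/t_{k+1})^{1/2}X_k(z).
\end{gather*}
Then $x_{k+1}=Y_kx_k$, $G_k\to G$, $Y_k\to Y$ locally uniformly, and $t_k\asymp s_{k+1}-s_k$. Moreover,
\begin{equation}\label{eq:size}
  \norm{a_n}\big(\norm{u_{n-1}}^2+\norm{u_n}^2\big)\asymp\norm{x_k}^2\qquad(kN\le n<kN+N).
\end{equation}
Hence $u\in\ell^2$ if and only if $\sum_kt_k\norm{x_k}^2<\infty$. Under \eqref{eq:carl} this forces
$\liminf_k\norm{x_k}=0$.

The \emph{flux} of a solution is
\[
  W_k(u)=\sprod{G_kx_k}{x_k}=\Im\sprod{a_{kN-1}u_{kN}}{u_{kN-1}} .
\]
If $u$ and $v$ are associated with $z$ and $\bar z$, then by the recurrence the Wronskian
$\sprod{a_{n-1}u_n}{v_{n-1}}-\sprod{a_{n-1}^*u_{n-1}}{v_n}$ does not depend on $n$. This and the inner
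product of the recurrence with $u_n$ give
\begin{equation}\label{eq:green}
  Y_k^\sharp G_{k+1}Y_k=G_k,\qquad W_{k+1}(u)-W_k(u)=\Im z\sum_{n=kN}^{kN+N-1}\norm{u_n}^2 .
\end{equation}
In particular $Y(\lambda)^*GY(\lambda)=G$ for real $\lambda$. Therefore the Riesz projections of
$Y(\lambda)$ satisfy
\begin{equation}\label{eq:riesz}
  P_\sigma^*G=GP_{\sigma'},\qquad \sigma'=\{1/\bar w:w\in\sigma\}.
\end{equation}
So at a regular point the spaces $E^+$, $E^-$ and $E^s\oplus E^u$ are mutually $G$-orthogonal, $G$
vanishes on $E^s$, and $\dim E^u=\dim E^s$. If $\dim\calH<\infty$, then $G$ has signature zero, so
$\dim E^+=\dim E^-$.

\begin{proposition}\label{prop:reg}
The set $\Omega$ is open, and $\dim E^s$ and $m$ are locally constant on it. Every
$\lambda\in\Lambda$ is regular with $E^s=E^u=\{0\}$.
\end{proposition}
\begin{proof}
The four Riesz projections depend continuously on $\lambda$ near a regular point, and $G$ stays
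strictly definite on $E^\pm$. So $Y(\lambda)|_{E^\pm}$ is unitary for the inner product $\pm G$, and its
spectrum stays on the unit circle.

Let $\lambda\in\Lambda$, $Y=Y(\lambda)$ and $S=(Y-Y^{-1})/2i$. Then $GS=\Im[GY]=\pm B$ with $B$ strictly
positive, and $Y^*BY=B$. Thus, for the inner product defined by $B$, the operator $Y$ is unitary and
$S$ is its imaginary part. Since $S$ is invertible, the spectrum of $Y$ splits into compact subsets of
the open upper and lower semicircles. On the two Riesz subspaces $G=\pm BS^{-1}$ is strictly definite,
with opposite signs.
\end{proof}

\section{Reduction to the open channels}\label{sec:red}

In Sections~\ref{sec:red}--\ref{sec:weyl} we assume $\calV_N^{p,q}<\infty$ with $1\le p\le2$ and
$1/p+1/q=1$. This is no loss of generality, because $\norm\cdot_q$ decreases with $q$. We fix
$\lambda_0\in\Omega$, and $E^s,E^u,E^\pm$ refer to $Y(\lambda_0)$. We give $E^\pm$ the inner product
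$\pm\sprod{G\cdot}{\cdot}$ and form the Hilbert sum $E=E^+\oplus E^-$. The inclusion
$\iota=(\iota_+,\iota_-):E\to\calH\oplus\calH$ satisfies
\[
  \iota^*G\iota=\calJ:=\diag(\Id,-\Id).
\]
We work with $z\in U=\{|z-\lambda_0|<2r\}$ and $k\ge k_0$. Two objects are \emph{close} if their
distance can be made arbitrarily small, uniformly in $z$ and $k$, by taking $r$ small and $k_0$ large.
Implicit constants do not depend on $z$ or on the indices.

\begin{proposition}\label{prop:tri}
There are holomorphic complementary projections $P_k^s(z)$, $P_k^c(z)$, $P_k^u(z)$, close to the Riesz
projections onto $E^s$, $E$, $E^u$, which satisfy $P_{k+1}^\bullet Y_k=Y_kP_k^\bullet$. There are
$0<\theta<\theta'<1$ such that every solution satisfies, for $k\ge k_0$,
\[
  \norm{P_k^sx_k}\lesssim\theta^k\norm{x_{k_0}},\qquad
  \norm{P_k^cx_k}\lesssim(\theta')^{-k}\norm{x_{k_0}},\qquad
  \norm{P_k^ux_k}\gtrsim\theta^{-k}\norm{P_{k_0}^ux_{k_0}} .
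\]
\end{proposition}
\begin{proof}
Choose $\theta<\theta'<1$ with $\sigma_s\subset\{|w|<\theta\}$ and $\sigma_u\subset\{|w|>1/\theta\}$. On
$\ell^2(\ZZ;\calH\oplus\calH)$ define $(\mathbb T(z)y)_{k+1}=Y_k(z)y_k$ for $k\ge k_0$, and
$(\mathbb T(z)y)_{k+1}=Y(\lambda_0)y_k$ for $k<k_0$. This invertible operator is close to the tensor
product of the shift and $Y(\lambda_0)$, whose spectrum is the union of all rotations of
$\sigma(Y(\lambda_0))$. Hence $\sigma(\mathbb T(z))$ misses the annuli $\theta\le|w|\le\theta'$ and
$1/\theta'\le|w|\le1/\theta$, and it splits into three parts.

Conjugation by $(y_k)\mapsto(e^{ikt}y_k)$ multiplies $\mathbb T(z)$ by $e^{it}$, so it fixes the three
Riesz projections. These are therefore block diagonal, and we let $P_k^s,P_k^c,P_k^u$ be their blocks.
The intertwining relation says that the projections commute with $\mathbb T(z)$. The estimates follow
from the Cauchy integrals for $\mathbb T^jP^s$, $\mathbb T^jP^c$ and $\mathbb T^{-j}P^u$.
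\end{proof}

We call a solution \emph{stable}, \emph{central} or \emph{unstable} if $x_{k_0}$ lies in the range of
$P^s_{k_0}$, $P^c_{k_0}$ or $P^u_{k_0}$, respectively. The next proposition almost decouples the two
directions of propagation of the central solutions. It needs no bound on the variation of $G_k$.

\begin{proposition}\label{prop:frame}
There are holomorphic isomorphisms $V_k(z)=(V_k^+,V_k^-):E\to\Ran P_k^c(z)$, close to $\iota$, with
$V_k^\sharp G_kV_k=\calJ$ and with the following property. The operators
\[
  Z_k=V_{k+1}^{-1}Y_kV_k=\begin{pmatrix}Z_k^{++}&Z_k^{+-}\\Z_k^{-+}&Z_k^{--}\end{pmatrix}
\]
are close to the block diagonal unitary operator $Y(\lambda_0)|_E$, and
\begin{equation}\label{eq:Z}
  Z_k^\sharp\calJ Z_k=\calJ,\qquad\norm{Z_k^{+-}}_q+\norm{Z_k^{-+}}_q\lesssim\epsilon_k .
\end{equation}
\end{proposition}
\begin{proof}
Let $\Pi_k(z)$ be the Riesz projection of $\rho X_k(z)$ for a fixed contour separating $\sigma_-$ from
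the rest of $\sigma(Y(\lambda_0))$. It commutes with $Y_k(z)$. By the resolvent identity,
\[
  \norm{\Pi_{k+1}-\Pi_k}_q\lesssim\norm{X_{k+1}-X_k}_q\lesssim\epsilon_k .
\]
We apply the Gram--Schmidt procedure:
\begin{align*}
  \tilde V_k^-&=P_k^c\Pi_k\iota_-,&
  V_k^-&=\tilde V_k^-\big(-(\tilde V_k^-)^\sharp G_k\tilde V_k^-\big)^{-1/2},\\
  \tilde V_k^+&=\big(\Id+V_k^-(V_k^-)^\sharp G_k\big)P_k^c\iota_+,&
  V_k^+&=\tilde V_k^+\big((\tilde V_k^+)^\sharp G_k\tilde V_k^+\big)^{-1/2}.
\end{align*}
The square roots are taken of operators close to $\Id$, so they are holomorphic. We get
$V_k^\sharp G_kV_k=\calJ$ and $\Ran V_k^-=P_k^c\Ran\Pi_k$. Since $V_k$ maps into $\Ran P_k^c$ and is
close to $P_k^c\iota$, it is an isomorphism onto $\Ran P_k^c$. Thus
$Z_k=\calJ V_{k+1}^\sharp G_{k+1}Y_kV_k$ is close to $Y(\lambda_0)|_E$, and the identity in \eqref{eq:Z}
follows from \eqref{eq:green}. Next,
\[
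  Y_k\tilde V_k^-=P_{k+1}^c\Pi_{k+1}Y_k\iota_-+P_{k+1}^c(\Pi_k-\Pi_{k+1})Y_k\iota_- .
\]
The first term maps into $\Ran V_{k+1}^-$, which is annihilated by $(V_{k+1}^+)^\sharp G_{k+1}$. This
bounds $Z_k^{+-}$. The bound on $Z_k^{-+}$ follows from
$(Z_k^{-+})^\sharp Z_k^{--}=(Z_k^{++})^\sharp Z_k^{+-}$.
\end{proof}

Let us record that \eqref{eq:Z} also gives
\begin{equation}\label{eq:diag}
  (Z_k^{\pm\pm})^\sharp Z_k^{\pm\pm}=\Id+(Z_k^{\mp\pm})^\sharp Z_k^{\mp\pm}=\Id+O(\epsilon_k^2).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:A}(a)]
For real $z\in U$, \eqref{eq:Z} and \eqref{eq:diag} give
$\norm{Z_k^{-1}}=\norm{Z_k}\le1+O(\epsilon_k)$. Since $\sum_k\epsilon_k<\infty$, central solutions
satisfy $\norm{x_k}\asymp\norm{x_{k_0}}$. It remains to use \eqref{eq:size} and
Proposition~\ref{prop:tri}.
\end{proof}

\section{The Riccati equation}\label{sec:ric}

From now on we assume \eqref{eq:carl}. We take $z$ in the half-disc $D\subset U$ of
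Section~\ref{sec:half} and write $\eta=\Im z$. The index $k_1\ge k_0$ is chosen large.

\subsection{Approximate solutions}
A central solution with $x_k=V_ky$ has flux $\sprod{H_ky}{y}$, where $H_k(z)=V_k(z)^*G_kV_k(z)$. By
Cauchy's estimates $V_k(z)-V_k(\bar z)=O(\eta)$. Hence
\[
  H_k=\calJ+O(\eta),\qquad\text{and we may assume}\qquad\norm{H_k-\calJ}\le1/2 .
\]
So $|v|_k^2=\pm\sprod{H_kv}{v}$ defines norms on $E^\pm$ which are uniformly equivalent to the original
ones.

\begin{lemma}\label{lem:contr}
There are $c_1,c_2,c>0$ such that for $k\ge k_1$, with respect to the norms $|\cdot|_k$ and
$|\cdot|_{k+1}$, the operators $Z_k^{--}$ and $(Z_k^{++})^{-1}$ have norm at most
\begin{equation}\label{eq:step}
  \exp(-c_1\eta t_k+c_2\eta\epsilon_k+c_2\epsilon_k^2).
\end{equation}
Consequently, for $j\ge k\ge k_1$,
\begin{equation}\label{eq:decay}
  \norm{Z_{j-1}^{--}\cdots Z_k^{--}}+\norm{(Z_{j-1}^{++}\cdots Z_k^{++})^{-1}}\lesssim e^{-c\eta(s_j-s_k)},
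\end{equation}
and this remains true if each $Z_i^{\pm\pm}$ is changed by $O(\epsilon_i^2)$.
\end{lemma}
\begin{proof}
Let $v\in E^\pm$, and let $u$ be the solution with $x_k=V_k^\pm v$. Then
\[
  |v|_k^2=|W_k(u)|\le\norm{x_k}\,t_k^{-1/2}\norm{u_{kN}},
\]
so $\norm{u_{kN}}^2\gtrsim t_k|v|_k^2$. On the other hand,
\[
  W_{k+1}(u)=\sprod{H_{k+1}Z_kv}{Z_kv}=\pm|Z_k^{\pm\pm}v|_{k+1}^2+O(\eta\epsilon_k+\epsilon_k^2)|v|_k^2,
\]
because the off-diagonal blocks of $H_{k+1}$ are $O(\eta)$. Inserting this into \eqref{eq:green} we
obtain \eqref{eq:step}. To get \eqref{eq:decay} we multiply these bounds, using
$\sum_i\epsilon_i^2<\infty$, $\sum_{i=k}^{j-1}t_i\asymp s_j-s_k$ and
\begin{equation}\label{eq:small}
  \sum_{i=k}^{j-1}\epsilon_i\le(s_j-s_k+2)\sup_{l\ge s_k-1}e_l .
\end{equation}
The supremum is small for large $k_1$, since $s_k\to\infty$ and $e_l\to0$.
\end{proof}

For $L>k_1$ we define operators $f_k=f_k^L(z):E^-\to E^+$, $k_1\le k\le L$, by $f_L=0$ and
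\begin{equation}\label{eq:ric}
  Z_k^{++}f_k+Z_k^{+-}=f_{k+1}(Z_k^{-+}f_k+Z_k^{--}).
\end{equation}
This equation says that $Z_k$ maps the graph $\{(f_kw,w):w\in E^-\}$ into the graph of $f_{k+1}$. We
abbreviate $f^L=f_{k_1}^L$.

\begin{proposition}\label{prop:ric}
The functions $f_k^L$ are well defined and belong to $\mathcal A(D)$, and $\norm{f_k^L}\le2$. The
solutions with $x_{k_1}=V_{k_1}(f^Lw,w)$ have $W_k\le0$ for $k\le L$. Furthermore,
\begin{equation}\label{eq:fq}
  \norm{f_k^L}_q\lesssim\sum_{j=k}^{L-1}\epsilon_je^{-c\eta(s_j-s_k)} .
\end{equation}
The limit $f=\lim_Lf^L$ exists in norm at every point of $D\setminus I$. If $p=1$, it exists uniformly
on $D$, and $\norm f\le1/2$ for large $k_1$.
\end{proposition}
\begin{proof}
We use downward induction. Suppose that $\norm{f_{k+1}}\le2$ and that $H_{k+1}\le0$ on the graph of
$f_{k+1}$, as is the case for $k+1=L$. Then $Z_k^{++}-f_{k+1}Z_k^{-+}$ is invertible, so \eqref{eq:ric}
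determines $f_k$. The flux is non-decreasing by \eqref{eq:green}, so $H_k\le0$ on the graph of $f_k$.
Since $\norm{H_k-\calJ}\le1/2$, this gives $\norm{f_k}^2\le3$.

By \eqref{eq:ric} and \eqref{eq:Z}, the operator $f_k-(Z_k^{++})^{-1}f_{k+1}Z_k^{--}$ has
$\norm\cdot_q$-norm $O(\epsilon_k)$. Iterating and using \eqref{eq:decay} we get \eqref{eq:fq}.

For $L'>L$ the differences $d_k=f_k^{L'}-f_k^L$ satisfy
\[
  d_k=(Z_k^{++}-f_{k+1}^{L'}Z_k^{-+})^{-1}\,d_{k+1}\,(Z_k^{--}+Z_k^{-+}f_k^L).
\]
Hence by \eqref{eq:step}, for some $c',c''>0$,
\[
  \norm{f^{L'}-f^L}\lesssim\exp\Big(-c'\eta(s_L-s_{k_1})+c''\sum_{k=k_1}^{L-1}\epsilon_k\Big)\norm{f_L^{L'}} .
\]
By \eqref{eq:small} the sum is $o(s_L)$, which gives the convergence for $\eta>0$. If $p=1$, the sum is
bounded, and \eqref{eq:fq} gives $\norm{f_L^{L'}}\lesssim\sum_{j\ge L}\epsilon_j$ and
$\norm{f^L}\lesssim\sum_{j\ge k_1}\epsilon_j$.
\end{proof}

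\subsection{Boundary values}
The following proposition is the main analytic step.

\begin{proposition}\label{prop:key}
For almost every $\lambda\in I$ the limit $F(\lambda)=\lim_{\eta\downarrow0}f(\lambda+i\eta)$ exists in
norm, and $\norm{F(\lambda)}<1$.
\end{proposition}

For $p=1$ this is contained in Proposition~\ref{prop:ric}. In the other cases we shall apply
Lemma~\ref{lem:bv}. Let $d\nu=h(\lambda)\,d\lambda$ on $I$.

\begin{proof}[Proof for $p=2$]
Fix $L$ and put $K_k=(Z_k^{--})^{-1}Z_k^{-+}f_k$. For large $k_1$ we have $\norm{K_k}\le1/2$, and
$\norm{K_k}_1\lesssim\epsilon_k\norm{f_k}_2$. By \eqref{eq:fq} and \eqref{eq:double}, the function
\[
  g=\sum_{k=k_1}^{L-1}\tr\log(\Id+K_k)\in\mathcal A(D)
\]
satisfies $|g(z)|\lesssim1/\eta$, uniformly in $L$. So by \eqref{eq:contour} the integrals $\int g\,d\nu$
are bounded uniformly in $L$.

On $I$ we have $Z_k^*\calJ Z_k=\calJ$, and therefore
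\[
  \Id-f_k^*f_k=(\Id+K_k)^*(Z_k^{--})^*(\Id-f_{k+1}^*f_{k+1})Z_k^{--}(\Id+K_k).
\]
In particular $\norm{f_k}<1$. By \eqref{eq:diag}, $Z_k^{--}$ is a unitary operator times $|Z_k^{--}|$,
where $|Z_k^{--}|-\Id$ is non-negative and of trace class. Hence
\[
  \det(\Id-f_k^*f_k)\ge|\det(\Id+K_k)|^2\det(\Id-f_{k+1}^*f_{k+1}).
\]
Multiplying over $k$ we get $-\log\det(\Id-(f^L)^*f^L)\le-2\Re g$ on $I$. The left-hand side dominates
both $\norm{f^L}_2^2$ and $-\log(1-\norm{f^L})-\log2$. Consequently,
\[
  \sup_L\int\Big(\norm{f^L}_2^2-\log(1-\norm{f^L})\Big)\,d\nu<\infty .
\]
By weak compactness in $L^2(\nu;\frS_2)$ and Mazur's theorem, there are convex combinations $g_j$ of
$\{f^L:L\ge j\}$ which converge in $\frS_2$ almost everywhere on $I$ to a function $F$. The map
$X\mapsto-\log(1-\norm X)$ is convex, so Fatou's lemma gives $\int-\log(1-\norm F)\,d\nu<\infty$. Thus
$\norm F<1$ almost everywhere. Since $g_j\to f$ on $D\setminus I$, Lemma~\ref{lem:bv} applies.
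\end{proof}

\begin{proof}[Proof for $1<p<2$]
Let
\[
  D_k^\pm=Z_k^{\pm\pm}\big((Z_k^{\pm\pm})^\sharp Z_k^{\pm\pm}\big)^{-1/2},\qquad
  D_k=\diag(D_k^+,D_k^-),\qquad\calU_k=D_{k-1}\cdots D_{k_1}.
\]
These operators are holomorphic in $U$ and unitary on $I$. By \eqref{eq:diag} we have
$D_k^\pm=Z_k^{\pm\pm}+O(\epsilon_k^2)$, so \eqref{eq:decay} holds for $D_k^\pm$. Moreover
$D_k^{-1}Z_k=\Id+N_k+O(\epsilon_k^2)$, where $N_k$ is off-diagonal, holomorphic in $U$, and
$\norm{N_k}_q\lesssim\epsilon_k$. Thus on $I$
\begin{equation}\label{eq:prod}
  \Psi_L:=\calU_L^{-1}Z_{L-1}\cdots Z_{k_1}=\prod_{k=k_1}^{L-1}\big(\Id+\calU_k^{-1}N_k\calU_k+O(\epsilon_k^2)\big).
\end{equation}

We claim that for every finite family of off-diagonal operators $n_k$ independent of $\lambda$,
\begin{equation}\label{eq:HY}
  \Big(\int\Big\lVert\sum_k\calU_k^{-1}n_k\calU_k\Big\rVert_q^q\,d\nu\Big)^{1/q}
  \lesssim\Big(\sum_l\Big(\sum_{k\in J_l}\norm{n_k}_q\Big)^p\Big)^{1/p}.
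\end{equation}
The version for $(p,q)=(1,\infty)$ is the triangle inequality, so by interpolation it is enough to
treat $p=q=2$. Taking adjoints if necessary, we may assume that $n_k$ has only the block acting from
$E^-$ to $E^+$. For $k\le j$ and real $\lambda$, the Hilbert--Schmidt inner product of the $j$th and the
$k$th term equals
\[
  \tr\big[n_k^*(D_{j-1}^+\cdots D_k^+)^{-1}n_jD_{j-1}^-\cdots D_k^-\big].
\]
This expression belongs to $\mathcal A(D)$, and by \eqref{eq:decay} it is
$O(\norm{n_k}_2\norm{n_j}_2e^{-c\eta(s_j-s_k)})$. Now \eqref{eq:double} and \eqref{eq:contour} prove the
claim.

Expand $N_k(z)=\sum_iN_{k,i}(z-\lambda_0)^i$. Then $\norm{N_{k,i}}_q\lesssim\epsilon_k(2r)^{-i}$, while
$|\lambda-\lambda_0|\le r$ on $I$. So we can apply \eqref{eq:HY} for each $i$ and sum over $i$. Let
$\Id+h_l$ be the product of the factors in \eqref{eq:prod} over all $k\in J_l$, $k\ge k_1$. Then
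$h_l$ is the sum of the corresponding terms $\calU_k^{-1}N_k\calU_k$, plus $O(e_l^2)$. Since $q\ge2$
and $\nu$ is finite, for every finite interval $\Delta$ we obtain
\[
  \Big(\int\Big\lVert\sum_{l\in\Delta}h_l\Big\rVert^2d\nu\Big)^{1/2}
  \lesssim\Big(\sum_{l\in\Delta}e_l^p\Big)^{1/p}+\sum_{l\in\Delta}e_l^2
  \lesssim\Big(\sum_{l\in\Delta}e_l^p\Big)^{1/p}.
\]
By Lemma~\ref{lem:CK}, $\Psi_L$ converges in norm almost everywhere on $I$ along some sequence
$L_j\to\infty$.

The operator $\Psi_L$ maps the graph of $f^L$ into $E^-$, and
$\Psi_L^*\calJ\Psi_L=\Psi_L\calJ\Psi_L^*=\calJ$. Hence $\Psi_L^{++}$ has an inverse of norm at most one,
and
\[
  f^L=-(\Psi_L^{++})^{-1}\Psi_L^{+-},\qquad\Id-f^L(f^L)^*=\big((\Psi_L^{++})^*\Psi_L^{++}\big)^{-1}.
\]
So $f^{L_j}$ converges almost everywhere on $I$ to a function $F$ with $\norm F<1$, and
Lemma~\ref{lem:bv} applies.
\end{proof}

\section{The Weyl function}\label{sec:weyl}

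Let $M(z)=\delta_0^*(A-z)^{-1}\delta_0=\int(\lambda-z)^{-1}d\mu(\lambda)$. Since $A=A^*$ is the maximal
operator, for $\eta>0$ the square-summable solutions are exactly those with $u_0=-M(z)u_{-1}$. For
$\xi=(y,w)\in E^s\oplus E^-$ consider the solution with
\begin{equation}\label{eq:jost}
  x_{k_1}=P_{k_1}^s(z)y+V_{k_1}(z)(f(z)w,w),
\end{equation}
and define operators $\Phi_{-1}(z),\Phi_0(z):E^s\oplus E^-\to\calH$ by $u_{-1}=\Phi_{-1}\xi$ and
$u_0=\Phi_0\xi$.

\begin{proposition}\label{prop:weyl}
For $z\in D\setminus I$ the operator $\Phi_{-1}(z)$ is invertible, and $M=-\Phi_0\Phi_{-1}^{-1}$.
\end{proposition}
\begin{proof}
Different $\xi$ give different solutions, so it is enough to show that \eqref{eq:jost} describes
precisely the square-summable ones. Stable solutions are square summable. If $y=0$, then $W_k\le0$ for
all $k$ by Proposition~\ref{prop:ric}, so $u\in\ell^2$ by \eqref{eq:green}.

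Conversely, let $u\in\ell^2$. After subtracting a solution \eqref{eq:jost} we may assume
$x_{k_1}=V_{k_1}^+v+x'$ with $v\in E^+$ and $x'\in\Ran P_{k_1}^u$. Since $\liminf_k\norm{x_k}=0$,
Proposition~\ref{prop:tri} gives $x'=0$. For the same reason the non-decreasing sequence $W_k(u)$ is
non-positive. But $W_{k_1}(u)=|v|_{k_1}^2$, so $v=0$.
\end{proof}

Let $\Sigma$ be the set of $\lambda\in I$ for which some non-zero stable solution has $u_{-1}=0$. Such
a solution is an eigenvector of $A$.

\begin{proposition}\label{prop:bdry}
The set $\Sigma$ is finite. Let $\lambda\in I\setminus\Sigma$, and suppose that $f(\lambda+i\eta)\to F$
in norm, where $\norm F<1$. Then $\Phi_{-1}(\lambda+i\eta)$ converges to an invertible operator
$\Phi_{-1}(\lambda)$, $M(\lambda+i\eta)$ converges in norm, and
\begin{equation}\label{eq:dens}
  \Im M(\lambda+i0)=\Theta(\lambda)^*\Theta(\lambda),\qquad
  \Theta(\lambda)=(\Id-F^*F)^{1/2}\,\mathrm{pr}\,\Phi_{-1}(\lambda)^{-1},
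\end{equation}
where $\mathrm{pr}(y,w)=w$. The operator $\Theta(\lambda):\calH\to E^-$ is surjective.
\end{proposition}
\begin{proof}
Suppose that $\lambda_i\in\Sigma$ are distinct. The normalised stable eigenvectors are orthonormal and
have $x_{k_1}=P_{k_1}^s(\lambda_i)y_i$ with bounded $y_i\in E^s$. As $\dim E^s<\infty$, we may assume
that $\lambda_i$ and $y_i$ converge. By the uniform exponential decay the eigenvectors then converge in
$\ell^2$, which is impossible.

The operators $\Phi_{-1}$ and $\Phi_0$ have norm limits at $\lambda$, given by \eqref{eq:jost} with $F$
in place of $f$. For real $\lambda$ the form $\sprod{G_kx_k}{x_k'}$ of two solutions does not depend on
$k$. If one of them is stable and the other is stable or central, it tends to zero by
Proposition~\ref{prop:tri}. Comparing the flux at $k=0$ and $k=k_1$ we therefore get
\begin{equation}\label{eq:flux}
  \Im\sprod{\Phi_0\xi}{\Phi_{-1}\xi}=\norm{Fw}^2-\norm w^2 .
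\end{equation}
Suppose that $\Phi_{-1}(\lambda)\xi_j\to0$ for unit vectors $\xi_j=(y_j,w_j)$. Then $w_j\to0$ by
\eqref{eq:flux}, and a subsequence of $y_j$ converges to some $y\ne0$ with $\Phi_{-1}(\lambda)(y,0)=0$.
This contradicts $\lambda\notin\Sigma$. So $\Phi_{-1}(\lambda)$ is bounded below. Being a norm limit of
invertible operators, it is invertible. Now \eqref{eq:dens} follows from
Proposition~\ref{prop:weyl} and \eqref{eq:flux}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Propositions~\ref{prop:key} and~\ref{prop:bdry}, formula \eqref{eq:dens} holds almost everywhere on
$I$. So for $v,v'\in\calH$ the absolutely continuous part of $\sprod{\mu(\cdot)v}{v'}$ has density
$\pi^{-1}\sprod{\Theta v}{\Theta v'}$ on $I$. The subspace $\delta_0\calH$ is generating for $A$, because
the vectors $A^n\delta_0v$ span all finitely supported sequences. Hence the formula
\[
  P_{\rm ac}\,\varphi(A)\delta_0v\longmapsto\pi^{-1/2}\varphi\,\Theta v\qquad
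  (\varphi\text{ bounded, Borel and supported in }I)
\]
defines an isometry from $\Ran P_{\rm ac}\mathbf 1_I(A)$ into $L^2(I;E^-)$, which carries $A$ to
multiplication by $\lambda$.

Let $g$ be orthogonal to its range. For each $v$ we have $\sprod{\Theta^*g}{v}=0$ almost everywhere. The
function $\Theta^*g$ is strongly measurable, so it vanishes almost everywhere. Since $\Theta(\lambda)$ is
surjective, $g=0$. Thus the isometry is unitary. Finally, $\Omega$ is covered by countably many
intervals $I$ of this kind.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(b)--(d)]
Part (c) is Theorem~\ref{thm:B} for $p=1$. In this case $f$ is continuous on $D$ and $\norm f\le1/2$. By
Proposition~\ref{prop:bdry}, $M$ extends norm continuously to $D\setminus\Sigma$. By the Stieltjes
inversion formula, in the interior of $I$ the measure $\mu$ is absolutely continuous off the finite
set $\Sigma$, with the continuous density $\pi^{-1}\Theta^*\Theta$. An eigenvector with eigenvalue in
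$I$ has $\liminf_k\norm{x_k}=0$, so by part (a) it is stable. This proves (b).

If $E^s=\{0\}$, then $\Sigma=\emptyset$ and $\Theta(\lambda):\calH\to E^-$ is invertible. Together with
Proposition~\ref{prop:reg} this gives (d).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:matrix}]
Here $\rho=1$, and $Y(z)$ is the transfer matrix of $A^\circ$ over a period. We apply \eqref{eq:green} to
$A^\circ$, extended periodically to $\ZZ$. Let $\Im z>0$. Then $Y(z)$ has no unimodular eigenvalue.
Solutions starting in the root subspace of an eigenvalue $w$ decay at $+\infty$ if $|w|<1$, and at
$-\infty$ if $|w|>1$. Since the flux is non-decreasing, $G$ is semidefinite on every root subspace.

The polynomial $\det(w-Y(z))$ in $w$ has a constant number of distinct roots for $z$ outside a finite
set. At a real $\lambda$ outside this set the eigenvalues do not split, so every root subspace of
$Y(\lambda)$ is a limit of root subspaces of $Y(\lambda+i\eta)$. Hence $G$ is semidefinite on it. If
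$|w|=1$, then by \eqref{eq:riesz} $G$ is also non-degenerate on it, hence definite. So $\lambda\in\Omega$.

Finally, $\varepsilon_n^{(q)}$ is controlled by the $N$-step differences of $a_{n-1}$, $a_n$ and $b_n$.
It remains to apply Theorem~\ref{thm:B} to $A$ and $A^\circ$, and Theorem~\ref{thm:A} to $A$.
\end{proof}

\section{Sharpness of the exponents}\label{sec:sharp}

In this section $a_n\equiv\Id$, and $\norm b_{p,q}$ is the $\ell^p$ norm of $(\norm{b_n}_q)$. We construct
a small potential which reflects waves of almost all frequencies at once. Its first part sends
different frequencies to different channels. Its second part is a Wigner--von Neumann potential, tuned
in each channel to the frequency which arrives there. Such potentials are then placed far apart, as in
Pearson's construction \cite{Pea}.

\subsection{Reflection operators}
For now let $\dim\calH<\infty$. Let $\lambda=2\cos\kappa$ with $0<\kappa<\pi$, and $\zeta=e^{-i\kappa}$.
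Define the amplitudes of a solution by $u_j=\zeta^j\alpha_n+\zeta^{-j}\beta_n$ for $j=n-1,n$. Then
$\Im\sprod{u_n}{u_{n-1}}=(\norm{\beta_n}^2-\norm{\alpha_n}^2)\sin\kappa$, which does not depend on $n$, and
\begin{equation}\label{eq:amp}
  \begin{pmatrix}\alpha_{n+1}\\\beta_{n+1}\end{pmatrix}
  =\left[\Id+\frac1{2i\sin\kappa}\begin{pmatrix}b_n&\zeta^{-2n}b_n\\-\zeta^{2n}b_n&-b_n\end{pmatrix}\right]
  \begin{pmatrix}\alpha_n\\\beta_n\end{pmatrix}.
\end{equation}
Let $b$ be finitely supported. We call a solution \emph{outgoing} if $\beta_n=0$ for large $n$. By the
conservation of flux, the outgoing solutions are described by $\beta_0=\calR(\kappa)\alpha_0$, where the
\emph{reflection operator} $\calR(\kappa)$ is continuous in $\kappa$ and $\norm{\calR(\kappa)}<1$.
Shifting $b$ to the right by $\ell$ multiplies $\calR$ by $\zeta^{2\ell}$.

Outgoing solutions are the limits of square-summable solutions associated with $\lambda+i\eta$, and they
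are determined by $u_{-1}$, again by the conservation of flux. So $\mu$ has a continuous density on
$(-2,2)$, and
\begin{equation}\label{eq:out}
  \pi\sprod{\mu'(\lambda)v}{v}=(\norm{\alpha_n}^2-\norm{\beta_n}^2)\sin\kappa
\end{equation}
for the outgoing solution with $u_{-1}=v$. Let $\mathcal I_\delta=\{\kappa\in(0,\pi):|\sin2\kappa|\ge\delta\}$.

\begin{lemma}\label{lem:avg}
Fix $t,\delta>0$ and operators $w_0=w_0^*$ and $w_1$. Let
$b_n=\varepsilon(w_0+\zeta^{2n}w_1+\zeta^{-2n}w_1^*)$ for $0\le n<L=\lfloor t/\varepsilon\rfloor$. Then,
uniformly in $\kappa\in\mathcal I_\delta$, the operator taking $(\alpha_0,\beta_0)$ to
$(\alpha_L,\beta_L)$ equals $e^{tB}+O(\varepsilon)$, where
\[
  B=\frac1{2i\sin\kappa}\begin{pmatrix}w_0&w_1\\-w_1^*&-w_0\end{pmatrix}.
\]
\end{lemma}
\begin{proof}
The matrix in \eqref{eq:amp} is $\Id+\varepsilon(B+B'_n)$, where $B'_n$ is a combination of
$\zeta^{\pm2n}$ and $\zeta^{\pm4n}$. So the sums $S_n=\sum_{j<n}B'_j$ are uniformly bounded. It remains to
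multiply the identities
$(\Id+\varepsilon S_{n+1})^{-1}(\Id+\varepsilon(B+B'_n))(\Id+\varepsilon S_n)=\Id+\varepsilon B+O(\varepsilon^2)$.
\end{proof}

\begin{proposition}\label{prop:mirror}
For every $0<\delta<1$ there are a finite dimensional space $\calK$ with $\dim\calK>1$, a unit vector
$\phi\in\calK$, and a finitely supported sequence $\hat b$ of self-adjoint operators on $\calK$ such that
\[
  \norm{\hat b}_{p,q}\le\delta\quad\text{if }\ \frac1p+\frac1q\le1-\delta,\qquad\qquad
  |\sprod{\calR(\kappa)\phi}{\phi}|\ge1-\delta\quad\text{if }\ \kappa\in\mathcal I_\delta .
\]
\end{proposition}
\begin{proof}
Let $\kappa\in\mathcal I_\delta$ and $\tilde\kappa=\min(\kappa,\pi-\kappa)$. All estimates below are uniform
in $\kappa$.

\emph{Step 1: one channel.} Choose $t\ge1$ with $\tanh(t/2)\ge1-\delta/8$. For $\sigma=\pm1$ and
$\kappa'\in\RR$ consider the scalar potential $2\sigma\varepsilon\cos(2n\kappa')$,
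$0\le n<\lfloor t/\varepsilon\rfloor$. If $\kappa'=\tilde\kappa$, then Lemma~\ref{lem:avg} with $w_0=0$ and
$w_1=\sigma$ gives
\[
  \calR=-i\sigma\tanh\frac t{2\sin\kappa}+O(\varepsilon).
\]
The potential has $\ell^1$ norm at most $2t$. Moving $\kappa'$ by at most $\gamma\varepsilon$ changes it by
at most $2\gamma t^2$ in $\ell^1$. By \eqref{eq:amp} this changes the transfer matrix by $O(\gamma)$,
uniformly in $\varepsilon$. The same holds for $\calR$, which is a ratio of two entries with denominator
of modulus at least one. So there is $\gamma>0$ such that for all small $\varepsilon$
\begin{equation}\label{eq:bragg}
  |\calR+i\sigma|\le\delta/4\qquad\text{whenever}\quad|\kappa'-\tilde\kappa|\le\gamma\varepsilon .
\end{equation}

\emph{Step 2: many channels.} Let $\calK$ have the orthonormal basis $(\mathbf e_j:|j|\le d)$, and put
\[
  P\mathbf e_j=j\mathbf e_j,\qquad\Pi\mathbf e_j=\mathbf e_{-j},\qquad
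  S\mathbf e_j=\mathbf e_{j+1}\ \ (S\mathbf e_d=0),\qquad\Xi=\Re S .
\]
Let $\phi$ be the normalisation of $\sum_j(d-|j|)\mathbf e_j$. Then $\Pi P=-P\Pi$, $\Pi\Xi=\Xi\Pi$,
$\Pi\phi=\phi$ and $\norm{S\phi-\phi}=\norm{S^*\phi-\phi}\le2/d$. Put
$s=\delta/(2\sin\kappa)\in[\delta/2,1]$ and $\psi=e^{-isP}\phi$. Since $e^{isP}Se^{-isP}=e^{is}S$, we have
\begin{equation}\label{eq:conc}
  \norm{(\Xi-\cos s)\psi}\le2/d .
\end{equation}
The function $\kappa\mapsto\cos s$ has positive derivative on the compact interval
$\mathcal I_\delta\cap(0,\pi/2)$. So there is a Lipschitz function $\chi:\RR\to\RR$, depending only on
$\delta$, with $\chi(\cos s)=\tilde\kappa$. Define
\[
  b'_n=2\varepsilon\,\Pi\cos(2n\chi(\Xi)),\qquad0\le n<\lfloor t/\varepsilon\rfloor .
\]
In a joint eigenbasis of $\Pi$ and $\Xi$ this is a direct sum of the potentials from Step 1. Take
$d=\lceil d_0/\varepsilon\rceil$ with $d_0=d_0(\delta)$ large. By \eqref{eq:conc} and Chebyshev's
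inequality, the component of $\psi$ in the spectral subspace $|\chi(\Xi)-\tilde\kappa|>\gamma\varepsilon$
has norm at most $\delta/8$. So by \eqref{eq:bragg} the reflection operator $\calR'$ of $b'$ satisfies
\begin{equation}\label{eq:grating}
  \norm{(\calR'+i\Pi)\psi}\le\delta/2 .
\end{equation}
For $1/p+1/q\le1-\delta$ we have
\[
  \norm{b'}_{p,q}\le2\varepsilon(2d+1)^{1/q}(t/\varepsilon)^{1/p}\le c(\delta)\,\varepsilon^{1-1/p-1/q}
  \le c(\delta)\,\varepsilon^\delta .
\]
We fix $\varepsilon$ so small that this is at most $\delta/2$. This also fixes $\calK$.

\emph{Step 3: sorting the frequencies.} Let $L=\lfloor\delta/\varepsilon'\rfloor$. Put
$\hat b_n=\varepsilon'P$ for $n<L$, and $\hat b_n=b'_{n-L}$ for $n\ge L$. The first part has
$\norm\cdot_{p,q}$-norm $O((\varepsilon')^{\delta})$, uniformly in the admissible $p,q$. By
Lemma~\ref{lem:avg} its transfer matrix is $\diag(e^{-isP},e^{isP})+O(\varepsilon')$. Outgoing solutions
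satisfy $\beta_L=\zeta^{2L}\calR'\alpha_L$, and $\norm{\calR'}\le1$. Hence
\[
  \calR=\zeta^{2L}e^{-isP}\calR'e^{-isP}+O(\varepsilon').
\]
But $e^{-isP}\Pi e^{-isP}\phi=\Pi\phi=\phi$. So \eqref{eq:grating} gives
$\norm{\calR\phi+i\zeta^{2L}\phi}\le\delta$ for small $\varepsilon'$.
\end{proof}

\subsection{The inductive step}
Operators on a subspace are extended by zero to its orthogonal complement.

\begin{proposition}\label{prop:ind}
Let $b$ be a finitely supported self-adjoint potential on a finite dimensional space $\calH_0$, and let
$0<\delta<1$. There are a finite dimensional space $\calH_1\supsetneq\calH_0$, a finitely supported
self-adjoint potential $\tilde b$ on $\calH_1$, and a compactly supported continuous function
$g:\RR\to[0,1]$ such that:
\begin{enumerate}[(a)]
\item $\tilde b-b$ is supported to the right of $b$, and $\norm{\tilde b-b}_{p,q}\le\delta$ if
$1/p+1/q\le1-\delta$;
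\item $g=1$ on $[-1/\delta,1/\delta]$ outside a set of Lebesgue measure at most $\delta$;
\item the matrix $\tilde A$ with potential $\tilde b$ satisfies
$\sprod{g(\tilde A)\delta_0v}{\delta_0v}\le\delta$ for all unit vectors $v\in\calH_0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix $\delta_1>0$ such that $J=\{2\cos\kappa:\kappa\in\mathcal I_{\delta_1}\}$ covers $[-2,2]$ up to measure
$\delta/4$. Take $\calK,\phi,\hat b$ from Proposition~\ref{prop:mirror} with a small parameter
$\delta'\le\min(\delta_1,\delta/\dim\calH_0)$. Let $\calH_1=\calH_0\otimes\calK$, and identify $\calH_0$
with $\calH_0\otimes\phi$. Let $b_n=0$ for $n\ge n_0$. For $\ell\ge n_0$ put
$\tilde b_n=b_n+\Id\otimes\hat b_{n-\ell}$, where $\hat b_j=0$ for $j<0$. Then (a) holds.

Let $(\alpha,\beta)$ be the amplitudes at $n_0$. Solutions with $u_{-1}=0$ have zero flux, so they are
described by $\alpha=S\beta$ with a unitary operator $S=S(\kappa)$, continuous in $\kappa$. The subspace
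$\calH_0$ reduces $S$. Solutions with $u_{-1}=v\in\calH_0$ are described by $\alpha-S\beta=\xi$, where
$\xi=\xi(\kappa)\in\calH_0$ is continuous and depends only on $b$ and $v$. Outgoing solutions have
$\beta=\zeta^{2\ell}(\Id\otimes\calR)\alpha$. Put $\mathbf R=S(\Id\otimes\calR)$, and for $|\omega|=1$ let
\[
  \mathcal D(\omega;\xi)=\norm{(\Id-\omega\mathbf R)^{-1}\xi}^2-\norm{\mathbf R(\Id-\omega\mathbf R)^{-1}\xi}^2
  =\norm\xi^2+2\Re\sum_{j\ge1}\omega^j\sprod{\mathbf R^j\xi}{\xi}.
\]
By \eqref{eq:out}, the spectral measure $\tilde\mu$ of $\tilde A$ satisfies
$\pi\sprod{\tilde\mu'(\lambda)v}{v}=\mathcal D(\zeta^{2\ell};\xi)\sin\kappa$.

Suppose first that $\xi\in\calH_0$ is a unit eigenvector of $S$. Then $\mathcal D$ is a probability
density with respect to the normalised arc length $d\omega$. Its first moment has modulus
$|\sprod{\mathbf R\xi}{\xi}|=|\sprod{\calR\phi}{\phi}|\ge1-\delta'$. So for some $|\omega_0|=1$ we have
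$\int(\delta'+|\omega-\omega_0|^2)\mathcal D\,d\omega\le3\delta'$, and by the Schwarz inequality
\[
  \int\mathcal D^{1/2}\,d\omega\le\Big(3\delta'\int\frac{d\omega}{\delta'+|\omega-\omega_0|^2}\Big)^{1/2}
  \lesssim(\delta')^{1/4}.
\]
Since $\mathcal D^{1/2}$ is a seminorm in $\xi$, for an arbitrary $\xi\in\calH_0$ we get the bound
$O((\delta')^{1/4}\norm\xi\dim\calH_0)$.

For every continuous function $H(\kappa,\omega)$, the Riemann--Lebesgue lemma and the Stone--Weierstrass
theorem give
\[
  \lim_{\ell\to\infty}\int_{\mathcal I_{\delta_1}}H(\kappa,e^{-2i\kappa\ell})\,d\kappa
  =\int_{\mathcal I_{\delta_1}}\int H(\kappa,\omega)\,d\omega\,d\kappa .
\]
Let $w(\lambda)=\sum_i\sprod{\tilde\mu'(\lambda)v_i}{v_i}$ for an orthonormal basis $(v_i)$ of $\calH_0$.
Taking first $\delta'$ small and then $\ell$ large, we can make $\int_Jw^{1/2}d\lambda$ as small as we
wish. In particular we can achieve $w<\delta/4$ on $J$ outside a set of measure $\delta/4$.

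As $\tilde A$ is a finite rank perturbation of the free matrix, its spectrum outside $[-2,2]$ is
countable. So the open set
\[
  O=\{\lambda\in\operatorname{int}J:w(\lambda)<\delta/4\}\cup(\RR\setminus\sigma(\tilde A))
\]
has complement of measure at most $\delta/2$, and $\sprod{\tilde\mu(O)v}{v}\le\delta$ for unit
$v\in\calH_0$. Any $g$ supported in $O$ and satisfying (b) will do.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Start with $\calH_0=\CC$ and $b^{(0)}=0$. Apply Proposition~\ref{prop:ind} repeatedly, with parameters
$\delta_j\le2^{-j}$, to get spaces $\calH_j$, potentials $b^{(j)}$, matrices $A^{(j)}$ and functions $g_j$.
The completion of $\bigcup_j\calH_j$ is separable and infinite dimensional, and we identify it with
$\calH$. Let $b=\lim_jb^{(j)}$. By (a), every $b_n$ has finite rank, $\norm b_{p,q}<\infty$ whenever
$1/p+1/q<1$, and $\norm{A-A^{(j)}}\le\sum_{i>j}\delta_i$.

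By polynomial approximation, $X\mapsto g_j(X)$ is uniformly continuous on self-adjoint operators of norm
at most $3$, with a modulus independent of the space. So by choosing each $\delta_i$ small enough we
ensure $\norm{g_j(A)-g_j(A^{(j)})}\le2^{-j}$ for all $j$. Then for $v\in\bigcup_j\calH_j$ we get from (c)
\[
  \sum_j\int g_j\,d\sprod{\mu(\cdot)v}{v}<\infty ,
\]
so $g_j\to0$ almost everywhere with respect to $\sprod{\mu(\cdot)v}{v}$. By (b) and the Borel--Cantelli
lemma, $g_j\to1$ Lebesgue almost everywhere. Hence these measures are singular. The vectors $\delta_0v$
generate the whole space, so $A$ has no absolutely continuous spectrum. Finally, $b_n\to0$, and so
$\Lambda=(-2,2)$.
\end{proof}

\section{Examples}\label{sec:ex}

In all the examples $N=1$. The first one shows how $\Omega$ improves on $\Lambda$.

\begin{example}
Let $0<\alpha\le1$, $\gamma\in\RR$ and
\[
  a_n=(n+1)^\alpha\begin{pmatrix}1&1\\1&2\end{pmatrix},\qquad
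  b_n=\gamma(n+1)^\alpha\begin{pmatrix}2&1\\1&1\end{pmatrix}.
\]
By \cite[Example 4]{Sw}, $\Lambda$ is non-empty only for $|\gamma|<3-\sqrt5$. The eigenvalues of $Y$
solve $w+w^{-1}=-\gamma(3\pm\sqrt5)/2$. On an eigenvector $(v,wv)$ the form $G$ equals
$\sprod{C_0v}{v}\Im w$, and $C_0>0$. So $\Omega=\RR$ unless $|\gamma|=3\pm\sqrt5$. By
Theorem~\ref{thm:A}, for $3-\sqrt5<|\gamma|<3+\sqrt5$ the spectrum is absolutely continuous of
multiplicity one on $\RR$, apart from a discrete set of eigenvalues. For $|\gamma|>3+\sqrt5$ it is
discrete.

The set $\Omega$ can be larger than $\Lambda$ even when all channels are open. For
$a_n\equiv\diag(1,-1)$ and $b_n\equiv0$ we have $\Lambda=\emptyset$, whereas every $\lambda$ with
$0<|\lambda|<2$ is regular with $E^s=\{0\}$.
\end{example}

The next example concerns the grouping of indices in $\calV_N^{p,q}$.

\begin{example}\label{ex:blocks}
Let $\calH=\CC$, $a_n=n+1$ and $b_n=o(n)$, so that $\Omega=\RR$ and $m=1$. If
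$\sum_nb_n^2/(n+1)<\infty$, then $\calV_1^{2,2}<\infty$ by the Schwarz inequality, and the absolutely
continuous spectrum is $\RR$.

Now take $b_n=(-1)^n\log(n+1)$. Then $\varepsilon^{(q)}\in\ell^p$ for every $p>1$. However,
$a_n|b_n+b_{n+1}|\le1$, so for finitely supported $u$
\[
  \norm{Au}^2\ge\sum_nb_n^2|u_n|^2+2\sum_na_n(b_n+b_{n+1})\Re(u_{n+1}\bar u_n)\ge\sum_n(b_n^2-2)|u_n|^2 .
\]
Hence $A$ has compact resolvent.
\end{example}

Finally, neither requirement in the definition of a regular point can be dropped.

\begin{example}\label{ex:reg}
For $a_n=n+1$ and $b_n=2n+1$ we get the Laguerre matrix, which is non-negative and absolutely
continuous on $[0,\infty)$. Adding $\sqrt n$ to $b_n$ makes the spectrum discrete. Both matrices have
bounded variation and the same limits \eqref{eq:lim}. Here $Y$ is a Jordan block with eigenvalue $-1$,
so the sign condition fails.

Next, let $\dim\calH=\infty$, $a_n\equiv\Id$, $b_n=0$ for $n\ge1$, and $\sigma(b_0)\subset[2,3]$. Every
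$\lambda>2$ satisfies all the requirements except $\dim E^s<\infty$, and $E^-=\{0\}$. But the part of
$A$ in $(2,\infty)$ is unitarily equivalent to $b_0+b_0^{-1}$, which can have any spectral type.
\end{example}

\end{document}
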